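\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}

\title[A direct proof of the quantum rim-hook rule]{A direct proof of the quantum rim-hook rule for quiver flag varieties}
\author{Claude}
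\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu and Kalashnikov gave a presentation of the small quantum cohomology ring of a Fano quiver flag variety, and deduced a rim-hook rule from it. Their proof rests on mirror theorems and the Abelian/non-Abelian correspondence. We prove their theorem directly from the definition of the quantum product. The representations along a rational curve have a large common quotient, and a dimension count for such quotients leaves one curve class on each side of each relation. In that class, the curves are counted by a system of linear equations with a unique solution.
\end{abstract}

\maketitle

\section*{Introduction}

The cohomology ring of a smooth projective GIT quotient of a vector space can be described in terms of the weights of a maximal torus \cite{Martin}. Gu and Kalashnikov \cite{GK} proved a quantum version of this description for Fano quiver flag varieties, a class that contains the Grassmannians and the type A flag varieties. They used it to extend the rim-hook rule of \cite{BCF}. In this paper we give an elementary proof of their theorem.

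Let $Q$ be a finite quiver with vertices $0,\dots,\rho$, in which $0$ is the only source and each arrow $a$ goes from a vertex $s(a)$ to a vertex $t(a)>s(a)$. Fix positive integers $r_0=1,r_1,\dots,r_\rho$, and for $i\geq1$ put
\[
s_i=\sum_{t(a)=i}r_{s(a)},\qquad s_i'=\sum_{s(b)=i}r_{t(b)},\qquad n_i=s_i-r_i .
\]
The \emph{quiver flag variety} $M$ of Craw \cite{Craw} is a tower of Grassmann bundles. Starting from $W_0=\cO$ on a point, its $i$-th step parametrises the rank $r_i$ quotients $W_i$ of $\bigoplus_{t(a)=i}W_{s(a)}$. We follow the conventions of \cite{GK}: we assume $n_i>0$ for all $i\geq 1$, and \emph{Fano} means that $s_i>s_i'$ for all $i\geq1$.

Take variables $x_{ij}$ for $1\le i\le\rho$ and $1\le j\le r_i$, and set $x_{01}=0$. The group $W=\prod_i S_{r_i}$ permutes them. Write $\Lambda=\CC[x]^W$ and $\omega=\prod_i\prod_{j<k}(x_{ij}-x_{ik})$, and define
\[
A_i(u)=\prod_{t(a)=i}\ \prod_{k}(u-x_{s(a)k}),\qquad
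B_i(u)=(-1)^{r_i-1}\prod_{s(b)=i}\ \prod_{k}(x_{t(b)k}-u).
\]
Let $I_q^{ab}\subset\CC[x,q_1,\dots,q_\rho]$ be the ideal generated by all $A_i(x_{ij})-q_iB_i(x_{ij})$, and let
\[
I_q=\{g\in\Lambda[q]:\ \omega g\in I_q^{ab}\}.
\]
Write $e^i_k$ and $s^i_\lambda$ for the elementary symmetric and Schur polynomials in $x_{i1},\dots,x_{ir_i}$. Let $\cS(Q)$ be the set of products $\prod_i s^i_{\lambda^i}$ in which each $\lambda^i$ lies in an $r_i\times n_i$ box.

\begin{thm}[Gu--Kalashnikov]\label{thm:main}
Let $M$ be a Fano quiver flag variety. The homomorphism of $\CC[q]$-algebras $\phi:\Lambda[q]\to QH^*(M)$ defined by $\phi(e^i_k)=c_k(W_i)$ induces an isomorphism
\[
\Lambda[q]/I_q\cong QH^*(M).
\]
It sends $s^i_\lambda$ to the classical Schur class $s_\lambda(W_i)$ whenever $\lambda$ lies in the $r_i\times n_i$ box. The image of $\cS(Q)$ is a $\CC[q]$-basis, and wider Schur polynomials are reduced by the rim-hook rule \eqref{eq:rule} below.
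\end{thm}

The proof in \cite{GK} combines five substantial results:
\begin{itemize}
\item Martin's theorem \cite{Martin};
\item the presentation of the quantum cohomology of Fano toric varieties \cite{Batyrev,Givental};
\item Webb's formula for the $I$-function \cite{Webb};
\item quasimap wall-crossing \cite{CFK};
\item the reconstruction theorem of Ciocan-Fontanine--Kim--Sabbah \cite{CFKS}.
\end{itemize}
The later treatments known to us are of the same kind. Zhang and Zhou \cite{ZZ} derive the relations in quasimap quantum cohomology by abelianising $I$-functions, and use \cite{GK} to pass to Gromov--Witten theory. Chen and Kalashnikov \cite{ChK} adapt the argument of \cite{GK} to the equivariant setting for quiver Schubert varieties.

Our proof uses none of these five results, and no torus localisation. From Gromov--Witten theory it takes only the splitting axiom and the smoothness of the moduli space at an unobstructed map. We do not reprove the conjecture of \cite{CFKS} for $M$, which is an intermediate step in \cite{GK}.

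The closest earlier method is Buch's. He introduced the kernel and span of a rational curve, and used them to give elementary proofs for Grassmannians and partial flag varieties \cite{Buch1,Buch2}; see also \cite{BKT}. Our \emph{constant quotient} is his kernel, adapted to quiver representations, and Lemma \ref{lem:dim} is modelled on his dimension counts. A quiver flag variety is usually not homogeneous, and its spaces of curves can have excess dimension. We get around this by moving sections of the globally generated bundles $W_i$, and by bounding only the support in $M$ of each quantum correction. The curves that survive this bound turn out to be unobstructed.

\subsection*{Plan of the paper}
Section \ref{sec:classical} contains the algebra of the ideal $I_q$ and the classical rim-hook rule. In Section \ref{sec:quantum} we recall the quantum product, and reduce Theorem \ref{thm:main} to a list of identities between Chern classes. These are proved in Section \ref{sec:proof}.

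\section{Rim-hooks and classical cohomology}\label{sec:classical}

\subsection{Quiver flag varieties}
The following facts come directly from the construction of $M$; see \cite{Craw}. A representation $V=(V_l,V_a)$ of $Q$ with $V_0=\CC$ is \emph{stable} if $\bigoplus_{t(a)=l}V_{s(a)}\to V_l$ is onto for each $l\geq1$. Isomorphisms are required to be the identity on $V_0$, so stable representations have no non-trivial automorphisms. The variety $M$ is their fine moduli space. Let $\Gamma_l$ be the vector space with basis the paths from $0$ to $l$. It maps onto $V_l$ for every stable $V$, so it generates $W_l$.

The same tower can be built for any non-negative $r_1,\dots,r_\rho$. It is non-empty exactly when all $n_l\geq0$, and is then irreducible and projective of dimension $\sum_l r_ln_l$.

By the Leray--Hirsch theorem, evaluating $\cS(Q)$ at the Chern roots of the $W_i$ gives a basis of $H^*(M)=H^*(M,\CC)$. Since $M$ is the free quotient of an open subset of the space of representations by $\prod_{l\geq1}\GL(r_l)$, there is an exact sequence
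\begin{equation}\label{eq:tangent}
0\to\bigoplus_{l\geq1}\End(W_l)\to\bigoplus_a W_{s(a)}^\vee\otimes W_{t(a)}\to T_M\to0 .
\end{equation}
Thus $c_1(M)=\sum_l(s_l-s_l')c_1(W_l)$. We give $q_l$ degree $s_l-s_l'$, and classes in $H^{2k}(M)$ degree $k$.

\subsection{The rule}
Define $\alpha^i_k,\beta^i_k\in\Lambda$, homogeneous of degree $k$, by
\[
\sum_k\alpha^i_k=\prod_{t(a)=i}\ \prod_j(1+x_{s(a)j}),\qquad
\sum_k\beta^i_k=\prod_{s(b)=i}\ \prod_j(1+x_{t(b)j}).
\]
For a partition $\lambda$ with at most $r_i$ parts,
\[
s^i_\lambda=\det\big(x_{ij}^{\lambda_k+r_i-k}\big)_{k,j}\Big/\prod_{j<k}(x_{ij}-x_{ik}).
\]
For $0\le m\le\lambda_1+r_i-1$, let $\RH^m(s^i_\lambda)$ be the result of lowering the exponent in the first row by $m$. Reordering the rows gives the usual description \cite{BCF}. Remove $m\geq1$ consecutive boxes from the rim of $\lambda$, starting at the end of the first row. If they occupy $h$ rows and leave a partition $\mu$, then $\RH^m(s^i_\lambda)=(-1)^{h+1}s^i_\mu$. Otherwise $\RH^m(s^i_\lambda)=0$.

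The next lemma is the elementary part of \cite{GK}, and we include the argument for completeness.

\begin{lem}\label{lem:rule}
If $\lambda_1>n_i$, then modulo $I_q$
\begin{equation}\label{eq:rule}
\begin{split}
s^i_\lambda={}&\sum_{k=1}^{s_i}(-1)^{k+1}\alpha^i_k\RH^k(s^i_\lambda)\\
&+(-1)^{r_i-1}q_i\sum_{k=0}^{s_i'}(-1)^{s_i'-k}\beta^i_k\RH^{s_i-s_i'+k}(s^i_\lambda).
\end{split}
\end{equation}
The set $\cS(Q)$ spans $\Lambda[q]/(I_q+(q))$. If $M$ is Fano, it spans $\Lambda[q]/I_q$ over $\CC[q]$.
\end{lem}

\begin{proof}
Replace the first row of the determinant by the row with entries
\[
x_{ij}^{\lambda_1-n_i-1}\big(A_i(x_{ij})-q_iB_i(x_{ij})\big).
\]
The new determinant lies in $I^{ab}_q$, and expanding it by linearity in that row gives \eqref{eq:rule}.

Products $\prod_l s^l_{\lambda^l}$ of arbitrary Schur polynomials span $\Lambda$. Suppose $\lambda^i$ is too wide. Modulo $q$, the rule replaces $\lambda^i$ by smaller partitions and does not affect $\lambda^l$ for $l>i$. The sequence of sizes of $\lambda^\rho,\dots,\lambda^1$ drops lexicographically, so repeating this ends in the span of $\cS(Q)$. In the Fano case the $q_l$ have positive degree and $I_q$ is homogeneous, so the last claim follows by induction on degree.
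\end{proof}

\subsection{The relations as remainders}
Divide $A_i(u)$ and $B_i(u)$ by $\prod_j(u-x_{ij})$ in $\Lambda[u]$, and write the remainders as
\[
\sum_{p=0}^{r_i-1}(-1)^pA_{ip}\,u^{r_i-1-p}\qquad\text{and}\qquad\sum_{p=0}^{r_i-1}(-1)^pB_{ip}\,u^{r_i-1-p}.
\]
This way of packaging the relations is also used in \cite{ZZ} and \cite{ChK}.

\begin{lem}\label{lem:remainder}
The ideal $I_q$ is contained in the ideal of $\Lambda[q]$ generated by the elements $R_{ip}=A_{ip}-q_iB_{ip}$.
\end{lem}

\begin{proof}
Setting $u=x_{ij}$ shows that each generator of $I^{ab}_q$ is a $\CC[x]$-linear combination of the $R_{ip}$. So for $g\in I_q$ we have $\omega g=\sum h_{ip}R_{ip}$ with $h_{ip}\in\CC[x,q]$. Antisymmetrising over $W$ turns each $h_{ip}$ into $\omega$ times an invariant. Now cancel $\omega$.
\end{proof}

Let $I_0\subset\Lambda$ be defined like $I_q$, with every $q_i$ replaced by $0$. The proofs of both lemmas apply to it.

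\begin{cor}
For any quiver flag variety, $H^*(M)\cong\Lambda/I_0$. The set $\cS(Q)$ is a basis, and \eqref{eq:rule} holds with $q_i=0$.
\end{cor}

\begin{proof}
As $W_i$ is a quotient of $\bigoplus_{t(a)=i}W_{s(a)}$, the Whitney formula shows that the $A_{ip}$ vanish in $H^*(M)$. We get a map $\Lambda/I_0\to H^*(M)$, and it takes the spanning set $\cS(Q)$ to a basis.
\end{proof}

\section{Quantum cohomology of Fano quiver flag varieties}\label{sec:quantum}

From now on $M$ is Fano.

\subsection{The quantum product}
A curve class is determined by the degrees $d_l\geq0$ of the $W_l$ on it. For $d\in\NN^\rho$ put
\[
|d|=\deg q^d=\sum_l d_l(s_l-s_l').
\]
We order $\NN^\rho$ componentwise, and always set $d_0=0$.

Fix distinct points $z_0,\dots,z_N\in\PP^1$, with $N\geq2$. Let $\cM_d$ be the fibre of $\overline M_{0,N+1}(M,d)\to\overline M_{0,N+1}$ over this configuration. It inherits evaluation maps $\ev_j$ and a virtual class of dimension $\dim M+|d|$. We use two standard facts \cite{Behrend,BF}.

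First, for $\gamma_1,\dots,\gamma_N\in H^*(M)$, the product in $QH^*(M)=H^*(M)\otimes\CC[q]$ is
\begin{equation}\label{eq:product}
\gamma_1*\cdots*\gamma_N=\sum_d q^d\,\ev_{0*}\Big(\prod_{j=1}^N\ev_j^*\gamma_j\cap[\cM_d]^{\vir}\Big).
\end{equation}
For $N=2$ this is the definition. For larger $N$ it is the splitting axiom, applied after moving the configuration to a chain of three-pointed lines.

Second, call a stable map $f:C\to M$ \emph{unobstructed} if $H^1(C,f^*T_M)=0$. On the open set of such maps, $\cM_d$ is smooth of the expected dimension, and its virtual class is its fundamental class. This open set is also smooth over the stack of marked domain curves with the given stabilisation. In that stack the irreducible curve is dense.

\subsection{The presentation}
The geometric input to Theorem \ref{thm:main} is the following statement. Its proof is deferred to Section \ref{sec:proof}.

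\begin{thm}\label{thm:relations}
Let $i\geq1$ be a vertex.
\begin{enumerate}
\item The quantum product of at most $n_i$ Chern classes of $W_i$ equals their cup product.
\item For $0\le p<r_i$ we have $\phi(A_{ip})=q_i\,\phi(B_{ip})$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue as in \cite{ST}. By part (2) and Lemma \ref{lem:remainder}, $\phi$ factors through $\Lambda[q]/I_q$. The elements of $\phi(\cS(Q))$ are homogeneous and reduce modulo $q$ to a basis of $H^*(M)$, so they form a $\CC[q]$-basis of $QH^*(M)$. By Lemma \ref{lem:rule}, $\cS(Q)$ spans $\Lambda[q]/I_q$. Hence the induced map is an isomorphism, and \eqref{eq:rule} holds in $QH^*(M)$.

Finally, the dual Jacobi--Trudi formula writes $s^i_\lambda$ as a $\lambda_1\times\lambda_1$ determinant in the $e^i_k$. So part (1) gives $\phi(s^i_\lambda)=s_\lambda(W_i)$ when $\lambda_1\le n_i$.
\end{proof}

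\begin{eg}
For the Grassmannian of rank $r$ quotients of $\CC^{n+r}$, we have $A_{1p}=s_{(n+1,1^p)}$. Part (2) says that this hook equals $q$ for $p=r-1$, and vanishes for $p<r-1$. Part (1) gives the dual form of Bertram's quantum Giambelli formula \cite{Bertram}.
\end{eg}

\begin{eg}
The elements of $\phi(\cS(Q))$ are quantum products of Schur classes, and they can differ from the cup products. Take $r_1=r_2=1$, with three arrows $0\to1$, two arrows $1\to2$ and one arrow $0\to2$. Writing $x_i=x_{i1}$, the relations are $x_1^3=q_1(x_2-x_1)^2$ and $x_2(x_2-x_1)^2=q_2$. For $g=x_1^2x_2^2$ they give $g^2=q_1q_2(2g+q_2x_1-q_1q_2)$. Therefore
\[
\int_M\phi(g)\cup\phi(g)=\int_M\phi(g^2)=2q_1q_2,
\]
so $\phi(g)$ is not the class of a point.
\end{eg}

\section{Proof of the relations}\label{sec:proof}

Fix the vertex $i$. Write $r=r_i$ and $n=n_i$, and drop the index $i$ from $e^i_k$, $\alpha^i_k$, $\beta^i_k$, $A_{ip}$ and $B_{ip}$. Let $\epsilon\in\NN^\rho$ be the $i$-th unit vector. For $g\in\Lambda$, let $\phi_d(g)\in H^*(M)$ be the coefficient of $q^d$ in $\phi(g)$. If $g$ is homogeneous, then $\phi_d(g)$ has degree $\deg g-|d|$.

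We will find a curve class $\delta$ and classes $\Theta_p\in H^*(M)$ such that
\begin{equation}\label{eq:goal}
\phi(A_p)=q^{\delta}\,\Theta_p,\qquad \phi(B_p)=q^{\delta-\epsilon}\,\Theta_p .
\end{equation}

\subsection{The constant quotient of a curve}

\begin{lem}\label{lem:constant}
Let $f:C\to M$ be a genus zero stable map of degree $d$. The spaces $\bar V_l=H^0(C,f^*W_l^\vee)^\vee$ form a representation $\bar V$, which is a quotient of $f(z)$ for every $z\in C$. Put $\kappa_l=r_l-\dim\bar V_l$. Then:
\begin{enumerate}
\item $\kappa\le d$;
\item $\kappa_l=0$ if and only if $d_l=0$, and in this case $f^*W_l$ is trivial;
\item the locus where $\kappa=d$ is open and consists of unobstructed maps, and on it the $\bar V_l$ form vector bundles.
\end{enumerate}
\end{lem}

We call $\bar V$ the \emph{constant quotient} of $f$.

\begin{proof}
Sections of $f^*W_l^\vee\subset\Gamma_l^\vee\otimes\cO_C$ are constant, so they span a trivial subbundle. Dualising gives surjections $f^*W_l\to\bar V_l\otimes\cO_C$, compatible with the arrows. By Riemann--Roch, $d_l-\kappa_l=h^1(f^*W_l^\vee)$. This gives (1). If $\kappa_l=0$ the surjection is an isomorphism, so (2) follows.

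The condition $\kappa=d$ says that all $H^1(f^*W_l^\vee)$ vanish. This is an open condition, and the $\bar V_l$ then form bundles by cohomology and base change. By \eqref{eq:tangent}, $f^*T_M$ is a quotient of $\bigoplus_a f^*W_{s(a)}^\vee\otimes\Gamma_{t(a)}$, so its $H^1$ vanishes too.
\end{proof}

For $\kappa\in\NN^\rho$ with $\kappa_l\le r_l$, let $M^\kappa$ be the variety of pairs $(V,S)$, where $V\in M$ and $S\subset V$ is a subrepresentation of dimension vector $\kappa$. The quotient $\bar V=V/S$ is stable, and for its dimension vector the role of $n_l$ is played by
\[
\bar n_l=n_l+\kappa_l-\sum_{t(a)=l}\kappa_{s(a)} .
\]
Given $\bar V$, we can build $V$ one vertex at a time. Choosing $V_l$ means choosing a subspace of dimension $n_l$ in the kernel of $\bigoplus_{t(a)=l}V_{s(a)}\to\bar V_l$, which has dimension $n_l+\kappa_l$. So $M^\kappa$ is a tower of Grassmann bundles over the moduli space of the $\bar V$. It is non-empty exactly when all $\bar n_l\geq0$, and then
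\begin{equation}\label{eq:dim}
\dim M^\kappa=\sum_l\big((r_l-\kappa_l)\bar n_l+\kappa_ln_l\big)=\dim M+|\kappa|-\sum_l\kappa_l\bar n_l .
\end{equation}
The second equality uses $\sum_a r_{t(a)}\kappa_{s(a)}=\sum_l\kappa_ls_l'$.

Define $\delta\in\NN^\rho$ by $\delta_l=0$ for $l<i$, $\delta_i=1$, and
\[
\delta_l=\max\Big(0,\ \sum_{t(a)=l}\delta_{s(a)}-n_l\Big)\qquad\text{for }l>i.
\]
By induction $\delta_l\le r_l$. The recursion says exactly that $\delta_l\geq0$, $\bar n_l\geq0$ and $\delta_l\bar n_l=0$ for $l>i$. So $M^\delta$ is non-empty, of dimension $\dim M+|\delta|-(n+1)$. Induction on $l$ also gives
\begin{equation}\label{eq:minimal}
M^\kappa\neq\varnothing\ \text{ and }\ \kappa_i\geq1\quad\Longrightarrow\quad\kappa\geq\delta .
\end{equation}
For a flag variety, for instance, $\delta=\epsilon$.

\begin{lem}\label{lem:dim}
Let $0\le m\le n+1$ and $1\le k_1,\dots,k_m\le r$. Choose general subspaces $U_j\subset\Gamma_i$ of dimension $r+1-k_j$. Let $Z_d(U_1,\dots,U_m)$ be the set of $V\in M$ that have a subrepresentation $S$ such that
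\begin{itemize}
\item the dimension vector $\kappa$ of $S$ satisfies $\kappa\le d$ and $\kappa_i\geq1$, and
\item none of the maps $U_j\to V_i/S_i$ is injective.
\end{itemize}
This set is closed, and
\[
\codim Z_d(U_1,\dots,U_m)\ \geq\ \sum_j(k_j-1)+n+1-|d| .
\]
The inequality is strict unless $d=\delta$.
\end{lem}

\begin{proof}
Replacing $S_l$ by $0$ for all $l<i$ gives another subrepresentation with the same $S_i$. So we may assume $\kappa_l=0$ for $l<i$, and then $\bar n_i=n+\kappa_i$.

In the Grassmannian of rank $r-\kappa_i$ quotients of $\Gamma_i$, the locus where $U_j$ fails to inject has codimension at least $k_j-\kappa_i$. By Kleiman's theorem on general translates \cite{Kleiman}, the $m$ conditions cut out a closed subset of $M^\kappa$ of codimension at least $\sum_j(k_j-\kappa_i)$. By \eqref{eq:dim}, its image in $M$ has codimension at least
\[
\sum_j(k_j-\kappa_i)+\kappa_i(n+\kappa_i)+\sum_{l>i}\kappa_l\bar n_l-|\kappa| .
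\]
This exceeds the stated bound by
\[
(\kappa_i-1)(n+1-m+\kappa_i)+\sum_{l>i}\kappa_l\bar n_l+|d-\kappa| .
\]
Each term is non-negative, the last because $M$ is Fano. If they all vanish, then $d=\kappa=\delta$.
\end{proof}

\subsection{Vanishing of quantum corrections}
We first record the shape of $A_p$ and $B_p$. Division by $\prod_j(u-x_{ij})$ repeatedly replaces $u^r$ by $e_1u^{r-1}-e_2u^{r-2}+\cdots$. Each step lowers the degree in $u$ and introduces one factor $e_k$. So for $N\geq r$, the remainder of $u^N$ involves products of at most $N-r+1$ factors $e_k$. The part with exactly that many factors is $e_1^{N-r}(e_1u^{r-1}-e_2u^{r-2}+\cdots)$. Powers of $u$ below $u^r$ are unchanged. Since $s_i-r+1=n+1$ and $s_i'-r+1\le n$, we get
\begin{align}
A_p&=e_1^ne_{p+1}\pm\alpha_{n+1+p}+\big(\text{terms }\alpha_ke_{k_1}\cdots e_{k_m}:\ m\le n,\ k+m\le n+1\big),\label{eq:A}\\
B_p&=\pm\beta_{s_i'-r+1+p}+\big(\text{terms }\beta_ke_{k_1}\cdots e_{k_m}:\ k+m\le n\big).\label{eq:B}
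\end{align}
Here the brackets stand for linear combinations, all $k_j\geq1$, and $\beta_k=0$ for $k<0$. The degrees are $\deg A_p=n+1+p$ and $\deg B_p=n+1+p-|\epsilon|$.

Take as marked points distinct complex numbers $z_0=0,z_1,\dots,z_{n+1}$, together with a further point $z_a\in\CC$ for each arrow $a$ into or out of $i$. On $\cM_d$ define
\[
\cE=\bigoplus_{t(a)=i}\ev_a^*W_{s(a)},\qquad \cF=\bigoplus_{s(b)=i}\ev_b^*W_{t(b)} .
\]
Insert $1$ at the unused points. Then \eqref{eq:product} and the Whitney formula give
\begin{equation}\label{eq:term}
\phi_d(\alpha_ke_{k_1}\cdots e_{k_m})=\ev_{0*}\Big(c_k(\cE)\prod_{j=1}^mc_{k_j}(\ev_j^*W_i)\cap[\cM_d]^{\vir}\Big)
\end{equation}
for $m\le n+1$. The same holds with $\beta_k$ and $\cF$ in place of $\alpha_k$ and $\cE$.

We will use the following principle. Given $h+1-k$ sections of a bundle of rank $h$, the class $c_k$ vanishes on the open set where they are independent. So its cap product with any cycle is supported on the part of that cycle where they are dependent. No transversality is needed for this. Moreover, a class on $M$ vanishes if it is supported on a closed set whose codimension exceeds its degree.

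\begin{prop}\label{prop:vanishing}
We have $\phi_d(A_p)=0$ for $d\neq\delta$, and $\phi_d(B_p)=0$ for $d\neq\delta-\epsilon$. If $m\le n$, then $\phi_d(e_{k_1}\cdots e_{k_m})=0$ for $d\neq0$.
\end{prop}

\begin{proof}
Let $U\subset\Gamma_i$ be general of dimension $r-p$. Lemma \ref{lem:dim}, with $m=1$ and $k_1=p+1$, gives the following.
\begin{itemize}
\item[($*$)] If $d'\neq\delta$, a class of degree $n+1+p-|d'|$ supported on $Z_{d'}(U)$ is zero.
\end{itemize}
Below, $\bar V$ is the constant quotient of a map $f\in\cM_d$.

\smallskip\noindent\emph{Case 1: $d_i\geq1$.} Here $\kappa_i\geq1$ for every $f$, and we treat the terms of \eqref{eq:A} and \eqref{eq:B} one at a time.

Consider a term $\alpha_ke_{k_1}\cdots e_{k_m}$ or $\beta_ke_{k_1}\cdots e_{k_m}$ with $k+m\le n+1$. Its cycle in \eqref{eq:term} is supported where no $U_j\to\ev_j^*W_i$ is injective. There no $U_j\to\bar V_i$ is injective either, so $f(z_0)\in Z_d(U_1,\dots,U_m)$. The pushforward has degree $\sum_j(k_j-1)+k+m-|d|$. By Lemma \ref{lem:dim}, it vanishes unless $k+m=n+1$ and $d=\delta$.

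Next consider $\alpha_{n+1+p}$. Since $\Gamma_i=\bigoplus_{t(a)=i}\Gamma_{s(a)}$, elements of $U$ give sections of $\cE$. The class $c_{n+1+p}(\cE)$ is supported where $U\to\cE$ is not injective. The map $U\to\bar V_i$ factors through the fibre of $\cE$, so there $f(z_0)\in Z_d(U)$. By ($*$), the term vanishes unless $d=\delta$.

Finally consider $\beta_{s_i'-r+1+p}$. Composing paths with the arrows out of $i$ gives a map $U\to\cF$. The class $c_{s_i'-r+1+p}(\cF)$ is supported where this map kills some $v\neq0$. There the image $\bar v\in\bar V_i$, which may be zero, is killed by every arrow out of $i$. So $\bar V/\CC\bar v$ is a quotient representation of $f(z_0)$ into which $U$ does not inject, and $f(z_0)\in Z_{d+\epsilon}(U)$. As $d_i+1\geq2$, we have $d+\epsilon\neq\delta$, and the term vanishes by ($*$).

\smallskip\noindent\emph{Case 2: $d_i=0$.} Now $W_i$ is trivial on every curve. Its pullbacks by all the evaluation maps are therefore identified with one bundle $\cW=\ev_0^*W_i$, whose fibre is $\bar V_i$. By the projection formula, $\phi_d(e_{k_1}\cdots e_{k_m})$ is a multiple of $\phi_d(1)$, which is zero for $d\neq0$.

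The arrows into $i$ give a map $\cE\to\cW$, and it is onto because $\bar V$ is stable. So the Chern polynomial of $\cE$ leaves no remainder on division by that of $\cW$. By \eqref{eq:term}, $\phi_d(A_p)=0$.

The arrows out of $i$ give a map $\cW\to\cF$. By Lagrange interpolation,
\[
B_p=\sum_{j=1}^r\frac{e_p(x_{ik}:k\neq j)\,\prod_{s(b)=i}\prod_k(x_{t(b)k}-x_{ij})}{\prod_{k\neq j}(x_{ik}-x_{ij})}.
\]
This is the usual formula for a pushforward from the bundle $\PP(\cW)$ of lines $L\subset\cW$. Hence $\phi_d(B_p)$ is the pushforward to $M$ of
\begin{equation}\label{eq:PW}
c_p(\cW/L)\,c_{\mathrm{top}}(L^\vee\otimes\cF)\cap[\PP(\cW)]^{\vir},
\end{equation}
where the virtual class is pulled back from $\cM_d$. This cycle is supported where $L\to\cF$ is zero and $U\to\cW/L$ is not injective. There $\bar V/L$ is a quotient representation of $f(z_0)$, so $f(z_0)\in Z_{d+\epsilon}(U)$. By ($*$), $\phi_d(B_p)=0$ unless $d+\epsilon=\delta$.
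\end{proof}

\subsection{The two remaining coefficients}
The curves that remain will satisfy $\kappa=d$. Those with irreducible domain are linear in the coordinate $z$ of $\PP^1$, in the following sense.

Let $(V,S)\in M^d$ and $\bar V=V/S$. Let $K_l$ be the kernel of $\bigoplus_{t(a)=l}\bar V_{s(a)}\to\bar V_l$, which has dimension $\bar n_l$. Fix a complement to each $K_l$, and fix splittings $V_l=S_l\oplus\bar V_l$. Given
\[
\xi=(\xi_l)\in\bigoplus_l\Hom(K_l,S_l),
\]
extend each $\xi_l$ by zero on the complement, and write $\xi_a:\bar V_{s(a)}\to S_{t(a)}$ for the components. Let $V(\xi)$ be the family of representations over $\PP^1$ with bundles
\[
(S_l\otimes\cO(1))\oplus(\bar V_l\otimes\cO)
\]
and arrows $V_a+z\xi_a$. Here we trivialise $\cO(1)$ over $\CC$ so that its sections are spanned by $1$ and $z$.

\begin{lem}\label{lem:linear}
Those $\xi$ for which $V(\xi)$ is stable at every point correspond bijectively to the maps $f:\PP^1\to M$ of degree $d$ with $f(0)=V$ and constant quotient $V/S$.
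\end{lem}

\begin{proof}
A stable family $V(\xi)$ defines such a map. Conversely, let $f$ be given. The bundle $f^*W_l$ is globally generated, has degree $d_l$, and has exactly $d_l$ non-trivial summands. So it is isomorphic to $(S_l\otimes\cO(1))\oplus(\bar V_l\otimes\cO)$. Choose the isomorphism to agree with our splitting at $z=0$. The arrows are then $V_a+z\xi_a$ for some $\xi_a:\bar V_{s(a)}\to S_{t(a)}$.

The chosen isomorphisms are unique up to automorphisms $1+z\eta_l$ with $\eta_l\in\Hom(\bar V_l,S_l)$. These change $\xi_a$ by $\eta_{t(a)}\bar V_a-S_a\eta_{s(a)}$. The complement to $K_l$ maps isomorphically to $\bar V_l$. So there is exactly one choice of $\eta_1,\eta_2,\dots$, made in this order, for which each $(\xi_a)_{t(a)=l}$ vanishes on that complement.
\end{proof}

Note that $V(\xi)$ is stable at a vertex $l$ as soon as the image of the incoming arrows contains $S_l\otimes\cO(1)$.

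Let $\bar W_i$ be the bundle on $M^\delta$ with fibre $V_i/S_i$, and let $\Theta_p\in H^*(M)$ be the pushforward of $c_p(\bar W_i)$ from $M^\delta$.

\begin{prop}\label{prop:count}
We have $\phi_\delta(A_p)=\Theta_p=\phi_{\delta-\epsilon}(B_p)$.
\end{prop}

\begin{proof}
Fix a general point $(V,S)\in M^\delta$. Suppose $l\neq i$ and $S_l\neq0$. Then $K_l=0$, so $\bigoplus_{t(a)=l}S_{s(a)}$ is the whole kernel of $\bigoplus_{t(a)=l}V_{s(a)}\to\bar V_l$. Hence
\begin{equation}\label{eq:onto}
\bigoplus_{t(a)=l}S_{s(a)}\to S_l
\end{equation}
is onto. By the tower description of $M^\delta$, its kernel is a general subspace of dimension $n_l\geq1$.

\smallskip\noindent\emph{The coefficient $\phi_\delta(A_p)$.}
By Lemma \ref{lem:constant} and \eqref{eq:minimal}, every $f\in\cM_\delta$ has $\kappa=\delta$. So $\cM_\delta$ is unobstructed, and the constant quotient lifts $\ev_0$ to a morphism $\mu:\cM_\delta\to M^\delta$. The dimensions of these spaces differ by $n+1$.

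For $1\le j\le n+1$, let $L_j$ be the kernel of $\ev_j^*W_i\to\mu^*\bar W_i$. It is a line bundle, and with $y_j=c_1(L_j)$ we have
\[
c_k(\ev_j^*W_i)=\mu^*c_k(\bar W_i)+y_j\,\mu^*c_{k-1}(\bar W_i).
\]
The bundle $\cE$ is pulled back along $\ev_0$, because $\delta_l=0$ for $l<i$. For dimension reasons, $\mu_*$ kills every product of fewer than $n+1$ of the $y_j$. So only the first term of \eqref{eq:A} contributes, and $\phi_\delta(A_p)$ is $\Theta_p$ times the integral of $y_1\cdots y_{n+1}$ over the smooth fibre $\mu^{-1}(V,S)$.

On this fibre, each $L_j$ is generated by the $(n+1)$-dimensional space $K_i$. Take a general basis $v_1,\dots,v_{n+1}$ of $K_i$, and regard $v_j$ as a section of $L_j$. Maps with reducible domain form a subset of the fibre of dimension at most $n$. By Bertini's theorem, the common zeros of the $v_j$ are reduced and avoid this subset. We count them with Lemma \ref{lem:linear}.

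Here $\xi$ is a single linear map $K_i\to S_i$. The arrows of $V$ into $i$ restrict to a non-zero map $\sigma:K_i\to S_i$, and the equations are
\[
\sigma(v_j)+z_j\,\xi(v_j)=0,\qquad j=1,\dots,n+1.
\]
They have exactly one solution $\xi$. The family $V(\xi)$ sends $v_j$ to $(1-z/z_j)\sigma(v_j)$. At most one of these $n+1\geq2$ sections of $S_i\otimes\cO(1)$ vanishes at any point, so $V(\xi)$ is stable at $i$. It is stable at the other vertices because \eqref{eq:onto} is onto. So the integral is $1$.

\smallskip\noindent\emph{The coefficient $\phi_{\delta-\epsilon}(B_p)$.}
Put $d=\delta-\epsilon$, and let $\cY\subset\PP(\cW)$ be the zero locus of $L\to\cF$. At a point $(f,L)$ of $\cY$, dividing the constant quotient by $L$ gives a point of $M^{\kappa+\epsilon}$. By \eqref{eq:minimal}, $\kappa=d$. So $f$ is unobstructed, and we obtain a morphism $\nu:\cY\to M^\delta$ over $M$ with $\nu^*\bar W_i=\cW/L$.

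Keeping the curve, the bundles and $L$ fixed, we can deform each arrow $b$ out of $i$ by any homomorphism $f^*W_i\to f^*W_{t(b)}$. The first bundle is trivial and the second is globally generated, so these deformations move the map $L\to\cF$ in every direction. Thus $\cY$ is cut out transversally, and is smooth over the stack of domain curves. In particular, maps with irreducible domain are dense in it. Its dimension is
\[
\dim M+|d|+(r-1)-s_i'=\dim M^\delta .
\]
By \eqref{eq:PW}, $\phi_d(B_p)$ is therefore $\Theta_p$ times the number of points of $\nu^{-1}(V,S)$, and all these points have irreducible domain.

At such a point $L=S_i$, and the constant quotient is $V/S'$, where $S'$ is $S$ with $S_i$ replaced by $0$. Apply Lemma \ref{lem:linear} to $(V,S')$. When $S'_l\neq0$, the space $K_l$ is zero for $(V,S)$. So for $(V,S')$ it consists of one copy of $L$ for each arrow from $i$ to $l$. Thus $\xi$ is a collection of maps $\xi_b:L\to S_{t(b)}$, one for each arrow $b$ out of $i$. The equations of $\cY$ are
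\[
V_b|_L+z_b\,\xi_b=0,\qquad s(b)=i.
\]
Again there is exactly one solution.

It remains to check that $V(\xi)$ is stable at each vertex $l$ with $S'_l\neq0$. The incoming arrows restrict to the map \eqref{eq:onto}, with the copy of $L$ belonging to $b$ rescaled by $1-z/z_b$. At most one of these factors vanishes at any point of $\PP^1$. The map \eqref{eq:onto} stays onto when one copy of $L$ is omitted, because its kernel is general and non-zero, and so is not contained in the remaining hyperplane. Hence $V(\xi)$ is stable, and $\nu^{-1}(V,S)$ is a single point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
Part (1) is the last statement of Proposition \ref{prop:vanishing}. Propositions \ref{prop:vanishing} and \ref{prop:count} give \eqref{eq:goal}, and part (2) follows.
\end{proof}

\end{document}
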